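# On the exact threshold for detecting jumps in the spectrum of a covariance operator, with applications to fPCA

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which jumps in the spectrum $\lambda_1\ge\lambda_2\ge\cdots$ of a covariance operator can be located from $n$ observations. The answer depends on the number $\kappa_s=\inf_x n^{-1}\sum_j\lambda_j^2/(\lambda_j-x)^2$, where $x$ ranges over the gap after $\lambda_s$, and the critical value is $1$. We construct a scree plot rule that involves no unknown constants. With high probability it reports only true jumps, at their exact indices, and it reports every jump with $\kappa_s$ below $1$ by a fixed margin. This holds in finite samples, in any dimension, with no regularity condition on the spectrum, and for relative gaps down to $n^{-1/2}$ times a power of $\ln n$. Conversely, for Gaussian data of reduced effective rank, no procedure can reliably detect a jump with $\kappa_s$ above $1$ by a fixed margin. For functional data with eigenvalues decaying like $j^{-\beta}$, the smallest detectable relative jump at a large index $s=o(n)$ is $4s/(\beta n)$.

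*Keywords:* covariance operator; effective rank; exact separation; fPCA; Kac–Rice formula; minimax lower bound; scree plot.

## 1. Introduction

The scree plot is the standard device for deciding how many principal components to keep. One looks for a drop in the eigenvalues of the sample covariance $\Sigma_n$, and reads its position as that of a drop in the spectrum of the population covariance $\Sigma$. Bunea and Xiao [6] analysed this practice in finite samples, for matrices of reduced effective rank $r_e(\Sigma)=\operatorname{tr}(\Sigma)/\|\Sigma\|_2$. They showed that thresholding recovers the index of a jump that exceeds a noise level proportional to $\mathbb E\|\Sigma_n-\Sigma\|_2$. Their thresholds contain unknown constants, and their condition is only sufficient. For eigenvalues decaying like $j^{-\beta}$, it excludes all indices beyond the order $n^{1/(2\beta)}$.

Random matrix theory gives sharper information in a different regime, where the dimension $p$ is proportional to $n$ and the gaps have fixed width [1, 2]. When the effective rank is small, however, the interesting gaps shrink with $n$, the dimension may be infinite, and there is no limiting spectral distribution. We show that one quantity governs both regimes. For complex $\omega$, and for an index $s$ with $\lambda_s>\lambda_{s+1}$, which we call a *jump*, define

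$$
\kappa(\omega)=\frac1n\sum_j\frac{\lambda_j^2}{|\lambda_j-\omega|^2},\qquad \kappa_s=\inf_{\lambda_{s+1}<x<\lambda_s}\kappa(x),\qquad g_s=1-\frac{\lambda_{s+1}}{\lambda_s}. \tag{1.1}
$$

We study the following problems:

1. Location of the sample eigenvalues, with sharp constants, for an arbitrary covariance operator.
2. Data-driven recovery of the jumps with $\kappa_s<1$, without false reports.
3. Impossibility of detecting the jumps with $\kappa_s>1$.
4. The resulting detection boundary for functional data.

Table 1 gives the boundary $\kappa_s=1$ in three cases. The first row is the classical transition [2, 15]. The other two lie in the regime of [6].

**Table 1.** Critical size of a jump, to first order.

| Spectrum | Regime | Critical size |
|---|---|---|
| One eigenvalue $1+h$, and $p$ equal to $1$ | $p\asymp n$ | $h=\sqrt{p/n}$ |
| $k$ eigenvalues $1$, and $l$ equal to $1-g$ | $(\ln n)^{30}\le k+l=o(n)$ | $g=n^{-1/2}(k^{1/3}+l^{1/3})^{3/2}$ |
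| $j^{-\beta}$, multiplied by $1-g$ for $j>s$ | $\sqrt n(\ln n)^{15}\le s=o(n)$ | $g=4s/(\beta n)$ |

We treat problem (1) in Section 2. Theorem 2.2 is a finite sample, dimension-free version of the exact separation theorem of Bai and Silverstein [1]. The local laws of Knowles and Yin [12] reach fine scales, but assume a regular spectrum and comparable dimensions. The dimension-free bounds of [11, 13] give sufficient conditions for separation, without the sharp constant. The recent reduction of Dinh, Le and Ho [8] concerns a leading block of bounded size.

We solve problem (2) in Section 3. The main point is that exact separation has a converse that can be checked from the data. Every sufficiently clear gap in the scree plot comes from a population jump with the same index. This holds simultaneously at all indices and uniformly in $\Sigma$. Our rule uses the empirical transform that underlies Mestre's eigenvalue estimators [14], where the separation of the clusters and their sizes are taken as known.

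We address problem (3) in Section 4. Onatski, Moreira and Hallin [15] proved that a subcritical spike over white noise cannot be detected with certainty. Dobriban [9] allowed a general bulk, with $p\asymp n$, and optimized over tests based on linear spectral statistics. Our lower bound covers all procedures and is nonasymptotic. It allows infinite dimension and relative gaps down to $\ln n/\sqrt n$. Problem (4) is treated in Section 5.

All proofs are in the Appendix. We write $L=\ln n$, and $\|\cdot\|_2$, $\|\cdot\|_F$, $|\cdot|$ for the operator, Frobenius and Euclidean norms. In dimension $p$ we set $\lambda_j=0$ for $j>p$. The constants $c,C,n_0$ depend only on the fixed parameters of each statement, and never on the dimension or on $\Sigma$. Terms $o(1)$ are uniform in the same sense.

## 2. Some inequalities for the spectrum of the sample covariance matrix

### 2.1. Sub-Gaussian scores

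Let $X_1,\dots,X_n$ be i.i.d. centred elements of a separable Hilbert space, with nonzero trace-class covariance $\Sigma$ and eigenvectors $\phi_j$.

**Assumption 1.** $X_i=\sum_j\sqrt{\lambda_j}\,\xi_{ji}\phi_j$, where the $\xi_{ji}$ are independent, with mean $0$, variance $1$ and sub-Gaussian norm at most $K_0$.

Every Gaussian vector or process satisfies this assumption. Put $\xi_j=(\xi_{j1},\dots,\xi_{jn})'$. The Hanson–Wright inequality [16] gives, for every complex matrix $A$ and every $q\ge2$,

$$
\|\xi_j'A\xi_j-\operatorname{tr}A\|_{L^q}\le Cq\|A\|_F. \tag{2.1}
$$

Let $\widehat\lambda_1\ge\dots\ge\widehat\lambda_n\ge0$ be the eigenvalues of the Gram matrix $\Gamma=n^{-1}\sum_j\lambda_j\xi_j\xi_j'$. The nonzero ones are those of $\Sigma_n=n^{-1}\sum_iX_i\otimes X_i$.

**Remark 2.1.** Sections 2 and 3 use only (2.1) and the independence of the $\xi_j$. Both survive projection onto the orthogonal complement of $(1,\dots,1)'$. An unknown mean is therefore handled by centring the data and replacing $n$ by $n-1$.

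### 2.2. Location of the sample eigenvalues

Define

$$
\widehat m(z)=\frac1n\sum_{i=1}^n\frac1{\widehat\lambda_i-z},\qquad \widehat s(\tau)=\#\{i:\widehat\lambda_i\ge\tau\},\qquad Z(\omega)=\omega+\frac1n\sum_j\frac{\lambda_j\omega}{\omega-\lambda_j}.
$$

The map $Z$ is the finite sample form of the inverse Marchenko–Pastur map [17]. Direct calculation and the Cauchy–Schwarz inequality give

$$
\operatorname{Im}Z(\omega)=\{1-\kappa(\omega)\}\operatorname{Im}\omega,\qquad \Big|\frac{Z(\omega)-Z(\omega')}{\omega-\omega'}-1\Big|\le\sqrt{\kappa(\omega)\kappa(\omega')}. \tag{2.2}
$$

**Theorem 2.1.** *Suppose Assumption 1 holds, $\varepsilon\in(0,1)$ and $n\ge n_0(\varepsilon,K_0)$. Let $\omega\ne0$ satisfy $\kappa(\omega)\le1-\varepsilon$ and $\operatorname{Im}\omega\ge L^4|\omega|/\sqrt n$. With probability at least $1-n^{-10}$:*

*(i) $|\widehat m(Z(\omega))+1/\omega|\le CL^3/(n\operatorname{Im}\omega)$;*

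*(ii) if $\operatorname{Re}\omega=\lambda_j\ge2\operatorname{Im}\omega$ for some $j$, then $\min_i|\widehat\lambda_i-Z(\omega)|\le4\operatorname{Im}\omega$.*

**Theorem 2.2.** *Suppose Assumption 1 holds, $\varepsilon\in(0,1)$ and $n\ge n_0(\varepsilon,K_0)$. Let $x>0$ satisfy $\kappa(x)\le1-\varepsilon$ and $\inf_j|\lambda_j-x|\ge L^{11}x/\sqrt n$. With probability at least $1-n^{-10}$, $Z(x)$ is not one of the $\widehat\lambda_i$, and*

$$
\widehat s(Z(x))=\#\{j:\lambda_j>x\}.
$$

**Remark 2.2.** The proofs add one principal component at a time while moving the spectral parameter. This device comes from the barrier method [3, 7] and the method of characteristics [19]. Here the barrier sits inside the spectrum, and we count the eigenvalues that cross it.

## 3. Detectable spectral jumps: a data-driven scree plot

For real $\tau$ outside the sample spectrum with $\widehat m(\tau)<0$, let

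$$
\widehat x(\tau)=-\frac1{\widehat m(\tau)},\qquad \widehat\kappa(\tau)=1-\frac{\widehat m(\tau)^2}{\widehat m'(\tau)}.
$$

Fix a margin $\varepsilon\in(0,1/2)$. We call such a threshold $\tau<\widehat\lambda_1$ *admissible* if

$$
\widehat\kappa(\tau)\le1-\varepsilon,\qquad \min_i|\widehat\lambda_i-\tau|\ge\frac{L^{13}}{\sqrt n}\,\widehat x(\tau),\qquad \widehat x(\tau)\ge e^{-n}\operatorname{tr}(\Sigma_n). \tag{3.1}
$$

The set of reported jumps is $\widehat J=\{\widehat s(\tau):\tau\text{ admissible}\}$. It depends only on $\varepsilon$, $n$ and the sample eigenvalues.

**Theorem 3.1.** *Suppose Assumption 1 holds and $n\ge n_0(\varepsilon,K_0)$. For every $\Sigma$, the following hold together with probability at least $1-n^{-1}$.*

*(i) For every admissible $\tau$, the index $s=\widehat s(\tau)$ is a jump, $\lambda_{s+1}<\widehat x(\tau)<\lambda_s$, and $\kappa_s\le1-\varepsilon/2$.*

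*(ii) $\widehat J$ contains every jump $s$ with $\kappa_s\le1-2\varepsilon$, $g_s\ge L^{14}/\sqrt n$ and $\lambda_s\ge e^{-n/2}\operatorname{tr}(\Sigma)$.*

**Remark 3.1.**

(i) No bound on the effective rank, the number of jumps or the size of the clusters is needed. In a factor model, for example, the number of factors may grow with $n$, and the noise spectrum may be arbitrary and unknown.

(ii) A relative gap $o(n^{-1/2})$ is undetectable even when the eigenvectors are known. The condition on $g_s$ is thus necessary up to the logarithmic factor, whose exponent we have not optimized. The exponential floors only keep a union bound finite.

## 4. Undetectable spectral jumps for covariance operators of reduced effective rank

In this section the data are Gaussian and $n\ge2$. We measure the effective rank at level $x$ by

$$
d(x)=\sum_j\ln(1+\lambda_j/x)\le r_e(\Sigma)\,\|\Sigma\|_2/x.
$$

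The condition $d(x)\lesssim n$ holds at every level above the noise levels of [6], within the classes considered there. For $\lambda_j\asymp j^{-\beta}$ with $\beta>1$, it holds at $x=\lambda_s$ for all $s\lesssim n$.

The key estimate says that a population eigenvector is spread over many sample eigenvectors as soon as $\kappa$ exceeds $1$ near its eigenvalue. The right side has no logarithmic factor, which is essential for what follows.

**Proposition 4.1.** *Let $K\ge2$ and $\varepsilon\in(0,1)$. Let $Y$ have $n$ independent $N(0,\operatorname{diag}(x,\lambda_1,\dots,\lambda_p))$ columns, with rows indexed by $0,\dots,p$. Assume $p+1\le Kn$ and $x,\lambda_1,\dots,\lambda_p\in[1/K,K]$, and compute $\kappa$ from $\lambda_1,\dots,\lambda_p$. There is $C=C(\varepsilon,K)$ such that, if $\rho\ge CL/\sqrt n$ and $\kappa(x+i\rho)\ge1+\varepsilon$, then the nonzero eigenvalues $\ell_k$ and unit eigenvectors $u_k$ of $YY'$ satisfy*

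$$
\mathbb E\sum_k\ell_k\,u_{k,0}^4\le C/\rho^2.
$$

**Theorem 4.1.** *Let $M\ge1$, $\varepsilon\in(0,1)$ and $0<x_0<x_1\le Mx_0$. Let $(\lambda_j)$ be a nonnegative sequence with $d(x_1)\le Mn$. There is $C=C(\varepsilon,M)$ with the following property. Suppose $\rho\ge Cx_1L/\sqrt n$ and $\kappa(x+i\rho)\ge1+\varepsilon$ for all $x\in[x_0,x_1]$. Then, for $a=0,1$, there is a prior on the covariance operators with eigenvalues $(x_a,\lambda_1,\lambda_2,\dots)$ such that the resulting laws $P_0,P_1$ of the whole sample satisfy*

$$
\mathrm{KL}(P_0\|P_1)+\mathrm{KL}(P_1\|P_0)\le C(x_1-x_0)^2/\rho^2.
$$

Lowering $\lambda_s$ to $\lambda_{s+1}$ removes the jump at $s$. This gives the converse of Theorem 3.1.

**Theorem 4.2.** *Let $M\ge1$ and $\varepsilon\in(0,1)$. There is $C=C(\varepsilon,M)$ such that the following holds. Let $s$ be a jump of $(\lambda_j)$ with*

$$
\kappa_s\ge1+\varepsilon,\qquad g_s\ge CL/\sqrt n,\qquad \lambda_{s+1}>0,\qquad d(\lambda_{s+1})\le Mn.
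$$

*Consider any procedure based on the sample. Suppose it reports $s$ with probability at most $\alpha\in(0,1)$ whenever the population spectrum is $(\lambda_j)$ with $\lambda_s$ lowered to $\lambda_{s+1}$. Then, for some covariance operator with spectrum $(\lambda_j)$, it reports $s$ with probability at most*

$$
\min\{C/\ln(1/\alpha),\ 1+\alpha-1/C\}.
$$

**Remark 4.1.**

(i) The procedure may use the sample eigenvectors and may know both candidate spectra. If it makes false reports with probability at most $n^{-1}$, as $\widehat J$ does, its worst-case power is $O(1/\ln n)$.

(ii) We do not treat the critical case $\kappa_s\to1$. Unlike Theorem 3.1, the lower bound assumes reduced effective rank.

## 5. An application to fPCA

Let the $X_i$ be Gaussian trajectories in $L^2[0,1]$, with eigenvalues

$$
\lambda_j=j^{-\beta}\quad(j\le s),\qquad \lambda_j=(1-g)j^{-\beta}\quad(j>s),\qquad \beta>1.
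$$

**Corollary 5.1.** *Let $\sqrt nL^{15}\le s=o(n)$ and $g=as/n$, with $a>0$ fixed. Then $\kappa_s\to4/(\beta a)$.*

*(i) If $a>4/\beta$ and $\varepsilon$ is small enough, then $\mathbb P(s\in\widehat J)\to1$, whatever the eigenfunctions.*

*(ii) If $a<4/\beta$, consider any procedure whose probability of a false report tends to $0$ uniformly over Gaussian laws. For some sequence of eigenbases, it reports $s$ with probability tending to $0$.*

**Remark 5.1.**

(i) For the Brownian rate of decay $\beta=2$, the critical relative jump is $2s/n$. The guarantees of [6] stop before $s=n^{1/4}$.

(ii) Suppose the trajectories are observed at $m$ common points with independent Gaussian errors of variance $\sigma^2$. The scaled observations have covariance $\mathbf K+\sigma^2I/m$, where $\mathbf K$ is the scaled covariance matrix of the discretized process. For $s<m$ this matrix has the same jumps as $\mathbf K$. Theorem 3.1 applies to it for every $m$ and every design, without knowledge of $\sigma^2$.

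## Appendix: Technical proofs

### A.1. Technical proofs of Section 2

#### A.1.1. Adding one principal component at a time

We may assume that only finitely many $\lambda_j$ are positive. The general case follows by truncation, because $\Gamma$ and $Z(\omega)$ converge and our bounds, including those on the resolvents, are uniform. The $\lambda_j$ may be listed in any order. Rescale so that $|\omega|=1$, and put

$$
\delta_j=\frac{\lambda_j\omega}{\sqrt n(\omega-\lambda_j)},\qquad
K_k=\frac1{\sqrt n}\sum_{j\le k}\lambda_j\xi_j\xi_j'-\Big(\sqrt n\,\omega+\sum_{j\le k}\delta_j\Big)I.
$$

Let $R_k=K_k^{-1}$ and $m_k=\operatorname{tr}R_k+\sqrt n/\omega$. Then $\sum|\delta_j|^2=\kappa(\omega)\le1$ and $m_0=0$, and the last $K_k$ is $\sqrt n(\Gamma-Z(\omega))$.

At step $k$ write $\lambda,\delta,\xi$ for $\lambda_k,\delta_k,\xi_k$, and set

$$
S=(K_{k-1}-\delta I)^{-1},\qquad A_r=\xi'S^r\xi,\qquad \varphi=A_1+\sqrt n/\omega.
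$$

The Sherman–Morrison formula gives

$$
1+\frac{\lambda A_1}{\sqrt n}=\Big(1-\frac\lambda\omega\Big)(1+\delta\varphi),\qquad R_k=S-\frac{\delta}{1+\delta\varphi}\,S\xi\xi'S. \tag{A.1}
$$

Let $E_k=\{|\delta\varphi|\le1/2\}$, and let $\mathbb E_k$, $\mathbb P_k$ refer to $\xi_k$ alone. If $\|S\|_F\le C$ and $|\delta\,\mathbb E_k\varphi|\le1/4$, then (2.1) gives

$$
\mathbb P_k(E_k^c)\le(Cr|\delta_k|)^r,\qquad r\ge2. \tag{A.2}
$$

Take $q=12L$. When $\max|\delta_k|\le2L^{-4}$, the bounds (A.2) with $r=q$ sum over $k$ to at most $n^{-12}$.

We also use Burkholder's inequality [5], $\|\max_k|\sum_{j\le k}D_j|\|_{L^q}\le Cq(\sum_j\|D_j\|_{L^q}^2)^{1/2}$ for martingale differences $D_j$. By Markov's inequality, adapted variables with $\|d_k\|_{L^q}\le b|\delta_k|$ satisfy

$$
\max_k\Big|\sum_{j\le k}(d_j-\mathbb E_jd_j)\Big|\le CLb\quad\text{with probability at least }1-n^{-12}. \tag{A.3}
$$

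#### A.1.2. Proof of Theorem 2.1

Let $h=\sqrt n\operatorname{Im}\omega\ge L^4$. Then $|\delta_j|\le2/h$ and $\operatorname{Im}\delta_j=-h|\delta_j|^2$. The scalar subtracted in $K_k$ therefore has imaginary part at least $\varepsilon h$, and $\|R_k\|_2,\|S\|_2\le C/h$. Moreover, $\varepsilon h\|R_k\|_F^2\le\operatorname{Im}\operatorname{tr}R_k\le h+|m_k|$.

Stop the process at the first $k$ for which $|m_k|>1$ or $E_k$ fails. At each step up to that time, $\|R_{k-1}\|_F,\|S\|_F\le C$ and $\mathbb E_k\varphi=m_{k-1}+O(|\delta|)$. From (A.1) and $S-R_{k-1}=\delta R_{k-1}S$,

$$
m_k-m_{k-1}=-\delta(A_2-\operatorname{tr}S^2)+\frac{\delta^2\varphi A_2}{1+\delta\varphi}-\delta^2\operatorname{tr}(R_{k-1}S^2).
$$

Let $d_k$ be this increment times $1_{E_k}$, and let $d_k=0$ after stopping. We have $\|S^2\|_F\le C/h$, so (2.1) gives $\mathbb E_k(\varphi A_2)=m_{k-1}\operatorname{tr}S^2+O(1/h)$. On $E_k$, removing the denominator $1+\delta\varphi$ costs $O(|\delta|^3|\varphi^2A_2|)$. Using (A.2) with $r=4$ to remove the indicator, we obtain

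$$
|\mathbb E_kd_k|\le C|\delta_k|^2(|m_{k-1}|+1/h),\qquad \|d_k\|_{L^q}\le CL^2|\delta_k|/h.
$$

By (A.2) and (A.3), with probability at least $1-2n^{-12}$, no $E_k$ fails and

$$
|m_k|\le C\sum_{j\le k}|\delta_j|^2|m_{j-1}|+CL^3/h
$$

up to the stopping time. Gronwall's inequality gives $|m_k|\le CL^3/h<1$, so the process is never stopped. This proves (i). It also shows that, on the same event,

$$
|m_k|\le1\quad\text{and}\quad\|R_k\|_F\le C\qquad\text{for all }k. \tag{A.4}
$$

For (ii), list $\lambda_j$ last and put $y=\operatorname{Im}\omega$. At the last step $|1-\lambda_j/\omega|=y$ and $|\varphi|\le1/(2|\delta|)\le\sqrt n/4$. Hence

$$
|\xi'R_k\xi|=\frac{|A_1|}{y\,|1+\delta\varphi|}\ge\frac{\sqrt n}{2y}.
$$

On the other hand, $|\xi|^2\le2n$ with probability at least $1-n^{-12}$. The left side is then at most $2\sqrt n/\min_i|\widehat\lambda_i-Z(\omega)|$. ∎

#### A.1.3. Proof of Theorem 2.2

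Rescale so that $x=1$, and use the construction above with $\omega=1$. Now $|\delta_j|\le2L^{-11}$. We follow the potential $V_k=\operatorname{tr}R_k^4$, which starts at $V_0=1/n$.

Run in parallel the process for the point $\omega^*$ on the unit circle with $\operatorname{Re}\omega^*>0$ and $\operatorname{Im}\omega^*=L^4/\sqrt n$. It has $\kappa(\omega^*)\le1-\varepsilon/2$, so (A.4) applies to it. Stop when $V_k>v:=L^{-20}$, when $E_k$ fails, or when (A.4) fails for the parallel process.

Before stopping, $\|R_k\|_2\le L^{-5}$. By the calculation behind (2.2), the two matrices $K_k$ differ by a scalar of modulus at most $4L^4$. The resolvent identity and (A.4) then give

$$
\|R_k\|_F\le C,\qquad |m_k|\le CL^4.
$$

In particular, (A.2) applies. With $\widetilde\delta=\delta/(1+\delta\varphi)$, formula (A.1) gives

$$
V_k=\operatorname{tr}S^4-4\widetilde\delta A_5+\widetilde\delta^2(4A_2A_4+2A_3^2)-4\widetilde\delta^3A_2^2A_3+\widetilde\delta^4A_2^4.
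$$

We have $A_3^2\le A_2A_4$ and $\operatorname{tr}S^4=V_{k-1}+4\delta\operatorname{tr}S^5+O(\delta^2V_{k-1})$. Thus, on $E_k$,

$$
V_k-V_{k-1}=-4\delta(A_5-\operatorname{tr}S^5)+O\big(\delta^2\{V_{k-1}+|\varphi A_5|+A_2A_4\}+\delta^4A_2^4\big).
$$

By (2.1), $\|A_r\|_{L^t}\le Ct\operatorname{tr}|S|^r$ for $t\ge2$. Also $\operatorname{tr}|S|^5\le CL^{-5}V_{k-1}$. The stopped increment $d_k$, multiplied by $1_{E_k}$, therefore satisfies

$$
\mathbb E_kd_k\le C\delta_k^2V_{k-1}+C\delta_k^4,\qquad \|d_k\|_{L^q}\le CL^{-4}v\,|\delta_k|.
$$

By (A.2)–(A.4) and Gronwall's inequality, with probability at least $1-n^{-10}$ we have $V_k\le C(L^{-22}+L^{-3}v)<v$ throughout, and the process is never stopped.

It remains to count. The matrix $K_0$ is negative definite. Subtracting $\delta I$ does not change the inertia, since $|\delta|\|R_{k-1}\|_2<1$. Adding $\lambda\xi\xi'/\sqrt n$ creates at most one positive eigenvalue, and it creates one exactly when the determinant changes sign. By (A.1), on $E_k$ this happens exactly when $\lambda>1$. ∎

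### A.2. Technical proofs of Section 3

We first record an elementary fact. Let $\gamma=\lambda_s-\lambda_{s+1}>0$ and $0<\theta<1/2$. For $y\in[\lambda_{s+1},\lambda_s]$, let $y^\circ$ be the nearest point of $[\lambda_{s+1}+\theta\gamma,\lambda_s-\theta\gamma]$. Considering the two sides of the gap separately gives

$$
|\lambda_j-y|\le(1+2\theta)|\lambda_j-y^\circ|\qquad\text{for all }j. \tag{A.5}
$$

#### A.2.1. The good event

Write $T=\operatorname{tr}(\Sigma)$ and $\widehat\omega(z)=-1/\widehat m(z)$. Let

$$
\mathcal D=\{\omega:\ \kappa(\omega)\le1-\varepsilon/2,\ \ \operatorname{Im}\omega\ge L^5|\omega|/\sqrt n,\ \ e^{-2n}\le|\omega|/T\le n\}.
$$

With probability at least $1-n^{-1}$, all of the following hold.

(a) $T/2\le\operatorname{tr}(\Sigma_n)\le2T$.

(b) $|\widehat\omega(Z(\omega))-\omega|\le4|\omega|/\sqrt n$ for every $\omega\in\mathcal D$.

(c) The conclusion of Theorem 2.1(ii) holds at every point $\omega_j=\lambda_j(1+iL^{12}/\sqrt n)$ with $\lambda_j>0$ and $\kappa(\omega_j)\le1-\varepsilon/2$.

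(d) The conclusion of Theorem 2.2 holds at every point of a geometric grid of ratio $1+1/n$ in $[e^{-2n}T,nT]$ that satisfies its hypotheses with $\varepsilon/2$. It also holds at the deterministic points $x\pm r$ chosen in Section A.2.3.

Part (a) follows from (2.1). For (b), apply Theorem 2.1(i) on a net of $\mathcal D$ with relative mesh $n^{-2}$, which has $O(n^5)$ points. Then interpolate, using (2.2) and $|\widehat m(z)-\widehat m(z')|\le|z-z'|/(\operatorname{Im}z\operatorname{Im}z')$. Parts (c) and (d) are union bounds over $O(n^2)$ points, because $\kappa(\omega_j)\ge j/n$ and $\kappa_s\ge s/n$.

#### A.2.2. Proof of Theorem 3.1(i)

Let $\tau$ be admissible and $\widehat x=\widehat x(\tau)$. Since $0<\tau<\widehat\lambda_1$, we have $\widehat m'(\tau)\ge\widehat\lambda_1^{-2}$, and so $\widehat x\le CT$.

The rational function $\widehat\omega$ preserves the upper half-plane. It therefore has the form $z+c+\sum_kw_k/(t_k-z)$, with real $c,t_k$ and $w_k>0$. By (3.1),

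$$
\widehat\omega'(\tau)=1+\sum_k\frac{w_k}{(t_k-\tau)^2}\le\frac1\varepsilon.
$$

Consequently, for $z=\tau+i\eta$ with $\eta>0$,

$$
\eta\le\operatorname{Im}\widehat\omega(z)\le\eta/\varepsilon,\qquad |\widehat\omega(z)-\widehat x|\le\eta/\varepsilon. \tag{A.6}
$$

We solve $Z(\omega)=\tau+i\eta$ as $\eta$ decreases from $10T$ to $\eta_0=L^6\widehat x/\sqrt n$. At $\eta=10T$, Rouché's theorem gives a solution within $T$ of $\tau+i\eta$, and it lies in the interior of $\mathcal D$. While the solution stays in $\mathcal D$ it can be continued, since $|Z'|\ge\varepsilon/2$ there.

For such a solution, (b) and (A.6) give $\omega=\widehat\omega(z)+o(\eta)$. Hence

$$
1-\kappa(\omega)=\frac{\eta}{\operatorname{Im}\omega}\ge0.9\varepsilon,\qquad \frac{\operatorname{Im}\omega}{|\omega|}\ge\frac{L^6}{3\sqrt n},\qquad \frac{\eta_0}2\le|\omega|\le CT.
$$

The solution therefore never reaches the boundary of $\mathcal D$. We obtain a point $\omega_0$ with

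$$
Z(\omega_0)=\tau+i\eta_0,\qquad \kappa(\omega_0)\le1-0.9\varepsilon,\qquad |\omega_0-\widehat x|\le CL^6\widehat x/\sqrt n. \tag{A.7}
$$

Suppose that $|\lambda_j-\widehat x|\le3L^{11}\widehat x/\sqrt n$ for some $j$. Then $\operatorname{Re}(\omega_j-\omega_0)=o(\operatorname{Im}\omega_j)$ and $\operatorname{Im}\omega_0\le\operatorname{Im}\omega_j$. It follows that $\kappa(\omega_j)\le(1+o(1))\kappa(\omega_0)\le1-\varepsilon/2$. By (c) and (2.2), some $\widehat\lambda_i$ lies within $CL^{12}\widehat x/\sqrt n$ of $\tau$. This contradicts (3.1), so there is no such $j$.

Let $x$ be the grid point nearest to $\widehat x$. It is at distance at least $2L^{11}x/\sqrt n$ from every $\lambda_j$. By (A.7), $\kappa(x)=(1+o(1))\kappa(\omega_0)\le1-\varepsilon/2$ and $|Z(x)-\tau|\le CL^6\widehat x/\sqrt n$. Now (3.1) and (d) give

$$
\widehat s(\tau)=\widehat s(Z(x))=\#\{j:\lambda_j>x\}.
$$

Thus $x$ and $\widehat x$ lie in the population gap with index $\widehat s(\tau)$. ∎

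#### A.2.3. Proof of Theorem 3.1(ii)

By (A.5) with $\theta=\varepsilon/200$, there is a point $x$ of the gap, at distance at least $\theta\gamma$ from both ends, with $\kappa(x)\le1-1.9\varepsilon$. Note that $x\ge\theta\lambda_s$. Put $r=L^{13.5}x/\sqrt n=o(\gamma)$ and $\tau=Z(x)$.

On $[x-r,x+r]$ we have $Z'=1-\kappa\ge\varepsilon$. By (d), $\widehat s(Z(x\pm r))=s$. Therefore $\widehat s(\tau)=s$ and $\min_i|\widehat\lambda_i-\tau|\ge\varepsilon r$.

Let $\omega=x(1+iL^6/\sqrt n)\in\mathcal D$ and $z=Z(\omega)$. Then $|z-\tau|\le2\operatorname{Im}\omega=o(r)$. By (b) and (2.2),

$$
\widehat m'(\tau)\sim\frac1n\sum_i\frac1{|\widehat\lambda_i-z|^2}=|\widehat m(z)|^2\,\frac{\operatorname{Im}\widehat\omega(z)}{\operatorname{Im}z}\sim\frac1{x^2\{1-\kappa(\omega)\}}.
$$

Also $|\widehat m(\tau)-\widehat m(z)|\le C|z-\tau|\widehat m'(\tau)=o(1/x)$. Hence $\widehat x(\tau)\sim x$ and $1-\widehat\kappa(\tau)\sim1-\kappa(\omega)\ge1.9\varepsilon$. All three conditions in (3.1) follow. ∎

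### A.3. Technical proofs of Section 4

#### A.3.1. Two useful lemmas

The first lemma is a standard Remez-type inequality.

**Lemma A.1.** *Let $P$ be a trigonometric or algebraic polynomial of degree at most $r$, and let $I$ be an interval of length at most $\pi/2$. Then*

$$
|P(a)|\le C_r\Big(1+\frac{\operatorname{dist}(a,I)}{|I|}\Big)^{2r}\frac1{|I|}\int_I|P|.
$$

*The same bound holds for $a\mapsto\mathbb E|P(a)|$ when $P$ is random.*

*Proof.* Interpolate at $2r+1$ nodes of $I$ spaced $|I|/(2r+1)$ apart, and average over their translates. In the trigonometric case, interpolate $e^{ira}P(a)$ as a polynomial in $e^{ia}$. ∎

The second is a Kac–Rice formula. Such formulas have been used for spiked tensors [4] and for non-Hermitian eigenvectors [10]. We will not evaluate the expected determinant. We use only that it has bounded degree in the eigenvector.

**Lemma A.2.** *Let $Y$ be $d\times n$ with independent $N(0,\Sigma)$ columns, where $\Sigma=\operatorname{diag}(\lambda_j)>0$. Let $X$ be a $d\times(n-1)$ matrix of the same kind. To each eigenpair $(\ell,u)$ of $YY'$ with $\ell>0$, attach a random sign for $u$ and a variable $t$ such that $tB\sim\chi^2_{n+3}$, where $B=u'\Sigma u$. The expected counting measure $\mu$ of the triples $(\ell,t,u)$ has mass at most $n$ and density*

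$$
\frac{c_n\,\ell^{(d-n-1)/2}\,t^{(n+1)/2}}{(2\pi)^{d/2}(\det\Sigma)^{1/2}}\exp\Big\{-\frac12\sum_jb(\lambda_j)u_j^2\Big\}H(\ell,u),\qquad b(\lambda)=\frac\ell\lambda+t\lambda, \tag{A.8}
$$

*with respect to $d\ell\,dt$ and surface measure. Here $c_n$ depends only on $n$, and*

$$
H(\ell,u)=\mathbb E\left|\det\begin{pmatrix}X'X-\ell I&X'u&X'\Sigma u\\ u'X&0&B\\ u'\Sigma X&B&u'\Sigma^2u\end{pmatrix}\right|.
$$

*The determinant is a polynomial of degree at most four in $u$.*

*Proof.* Write $Y=\sigma uv'+Y_\perp$, with unit vectors $u,v$ and $Y_\perp\in u^\perp\otimes v^\perp$. This parametrization covers each positive singular value twice. Viewing $Y_\perp$ as a $(d-1)\times(n-1)$ matrix, the Jacobian is

$$
\left|\det\begin{pmatrix}\sigma I&-Y_\perp\\-Y_\perp'&\sigma I\end{pmatrix}\right|=\sigma^{d-n}\,|\det(Y_\perp'Y_\perp-\sigma^2I_{n-1})|.
$$

By rotation invariance we may take $v$ to be the first basis vector. The first column contributes the $N(0,\Sigma)$ density at $\sigma u$. Each remaining column contributes $(2\pi B)^{-1/2}$ times the Gaussian law conditioned on orthogonality to $u$. These conditioned columns are distributed as $X-\Sigma uu'X/B$.

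Taking the Schur complement of the lower $2\times2$ block shows that their expected absolute determinant is $H/B^2$. The total power of $B$ is thus $B^{-(n+3)/2}$, and it cancels against the density of $t$. Finally put $\ell=\sigma^2$. ∎

#### A.3.2. Proof of Proposition 4.1

Set $\lambda_0=x$ and $\theta=\min(\varepsilon/20,K^{-3}/2)$. We choose a large absolute constant $A_0$ and put $\Lambda=A_0L$. We then choose $A$ large in terms of $A_0,\theta,K$, and the constant in the hypothesis on $\rho$ last. Since $\kappa(x+i\rho)\ge1$ forces $\rho^2\le K^3$, the hypotheses force $n$ to be large.

*Step 1: a reference cluster.* Let $N(\Delta)=\#\{j\ge1:|\lambda_j-x|\le\Delta\}$. Suppose that $r\ge\rho$ satisfies $N(\Delta)<AL(\Delta/r)^4$ for all $\Delta\ge r$. Summing over $O(L)$ dyadic shells gives

$$
\kappa(x+ir)-\kappa(x+2ir)\le\frac{3K^2r^2}n\sum_j\max(|\lambda_j-x|,r)^{-4}\le\frac{CAL^2}{nr^2}.
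$$

Over $r=\rho,2\rho,4\rho,\dots$ these bounds sum to at most $\varepsilon/2$, whereas $\kappa(x+ir)\to0$. So the supposition fails at some such $r$, and we replace $\rho$ by the first one. This only strengthens the conclusion. We now have

$$
\kappa(x+i\rho)\ge1+\varepsilon/2,\qquad N(\Delta)\ge AL(\Delta/\rho)^4\quad\text{for some }\Delta\ge\rho.
$$

Put $f_j=\lambda_j^2/[n\{(\lambda_j-x)^2+\rho^2\}]$. Among the indices counted by $N(\Delta)$, let $J_0$ consist of the $N=\lfloor\theta N(\Delta)\rfloor$ with the smallest $f_j$. Let $J_1=\{1,\dots,p\}\setminus J_0$. Then

$$
\sum_{j\in J_1}f_j\ge(1-\theta)(1+\varepsilon/2),\qquad \frac\Lambda{N-1}\le\frac{2A_0}{\theta A}\Big(\frac\rho\Delta\Big)^4. \tag{A.9}
$$

Write $q=u_0^2$, so that the goal is $\int\ell q^2\,d\mu\le C/\rho^2$. We have $\sum_ku_{k,0}^2\le1$ and $\int\ell q\,d\mu=nx$. By these facts and the tail bounds for $\|Y\|_2$ and $\chi^2_{n+3}$, the complement of the range

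$$
1\le\ell\le Cn,\qquad n/(2K)\le t\le2Kn
$$

contributes $O(1)$. We work in this range, where $b$ and $|b'|$ are $O(n)$ on $[1/(2K),2K]$. A set of $\mu$-mass $O(1/n)$ also contributes $O(1)$, and we call it *negligible*. The set $\{tB>(1+\theta)n\}$ is negligible.

*Step 2: exchanging mass with the cluster.* For a block $J$ of indices, let $z_J=\sum_{j\in J}u_j^2$. Let $b_J$ be the average of $b(\lambda_j)$ over $J$ with weights $u_j^2/z_J$. Write $z_0,b_0$ when $J=J_0$, and define

$$
\nu=\frac{N-1}{z_0},\qquad W(\lambda)=b(\lambda)-b_0+\nu,\qquad \delta_0=z_0\sqrt{\frac\Lambda{N-1}},\qquad \eta=\frac\Lambda{\delta_0}=\nu\sqrt{\frac\Lambda{N-1}}.
$$

Put $W_J=b_J-b_0+\nu$. By (A.9), $\delta_0\le z_0/2$.

Let $J$ be disjoint from $J_0$, with $k$ elements. Condition on $\ell$, $t$, the other coordinates, the directions of $u_J$ and $u_{J_0}$, and $R=z_J+z_0$. What remains is an angle $a\in[0,\pi/2]$, with $z_J=R\sin^2a$. Its density is proportional to $\psi(a)H(a)$, where

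$$
\psi(a)=\sin^{k-1}\!a\,\cos^{N-1}\!a\,\exp\{-R(b_J\sin^2a+b_0\cos^2a)/2\}.
$$

Here $H(a)$ is the mean modulus of a trigonometric polynomial of degree at most four.

Moving a distance $1/n$ from the maximizer of $\psi$ towards $\pi/4$ lowers $\ln\psi$ by at most $C$. Lemma A.1 then gives $\int\psi H\ge cn^{-9}\max\psi\,\max H$. So the event $\psi(a)\le e^{-\Lambda/2}\max\psi$ has conditional probability at most $Cn^9e^{-\Lambda/2}$.

Outside that event, moving mass $\delta$ from $J_0$ to $J$ increases $2\ln\psi$ by at most $\Lambda$. Since $\ln(1-y)\ge-y-y^2$ for $|y|\le1/2$, this gives

$$
(k-1)\ln(1+\delta/z_J)-\delta W_J\le2\Lambda\qquad\text{for }|\delta|\le\delta_0,\ \delta>-z_J. \tag{A.10}
$$

Order $J_1$ by decreasing $f_j$. Outside a negligible set, (A.10) holds for $J=\{0\}$ and for every initial segment of $J_1$. For such a segment, the choice $\delta=\min(\theta z_J,\delta_0)$ yields

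$$
\sum_{j\in J}u_j^2\{W(\lambda_j)+2\eta\}\ge(1-\theta)(k-1)-2\Lambda/\theta.
$$

Now sum by parts, using (A.9) and $\max f_j\le K^2/(n\rho^2)$. We obtain

$$
\sum_{j\in J_1}f_ju_j^2\{W(\lambda_j)+2\eta\}\ge(1-\theta)^2(1+\varepsilon/2)-\theta>(1+\theta)^2. \tag{A.11}
$$

*Step 3: adjoining a fictitious eigenvalue.* We claim that, outside a negligible set,

$$
W(\zeta_0)\ge-2\eta\qquad\text{for }\zeta_0=x\pm\theta\rho. \tag{A.12}
$$

The idea is that a larger model would otherwise have more than $n$ eigenvalues on average.

Adjoin a coordinate of variance $\zeta$, and let $H^\zeta$ be the corresponding function in (A.8). Parametrize the larger sphere by $(u,a)$: multiply $u_{J_0}$ by $\cos a$ and append $\sqrt{z_0}\sin a$, to obtain $\widetilde u$. The surface element is $\sqrt{z_0}\cos^{N-1}\!a\,da\,du$. Lemma A.2 for the larger model gives

$$
\int\Big(\frac{\ell z_0}{2\pi\zeta}\Big)^{1/2}\int\chi(a,\zeta)\,\frac{H^\zeta(\ell,\widetilde u)}{H(\ell,u)}\,da\,d\mu\le n, \tag{A.13}
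$$

where $\chi(a,\zeta)=\cos^{N-1}\!a\,\exp\{-z_0\sin^2a\,(b(\zeta)-b_0)/2\}$.

Suppose $W(\zeta_0)<-2\eta$. Then $\nu\le b_0\le Cn$, so $z_0\ge c/n$. At the angle $a_0\le\pi/4$ with $z_0\sin^2a_0=\delta_0$, we have

$$
2\ln\chi(a_0,\zeta_0)\ge-\delta_0W(\zeta_0)-\Lambda\ge\Lambda.
$$

Hence $\chi\ge ce^{\Lambda/2}$ on the box $[a_0,a_0+1/n]\times[\zeta_0,\zeta_0+1/n]$.

The determinant defining $H^\zeta$ has degree at most four as a trigonometric polynomial in $a$. Its degree in $\sqrt\zeta$ is at most $18$. Indeed, $\zeta$ enters the upper block through a rank-one term, and each entry of the two bordering rows and columns has degree at most four in $\sqrt\zeta$. At $a=\zeta=0$ the determinant is the one defining $H(\ell,u)$.

By Lemma A.1 in each variable, the average of $H^\zeta$ over the box is at least $cn^{-C_*}H(\ell,u)$, with $C_*$ absolute. Averaging (A.13) over $\zeta$ shows that $\{W(\zeta_0)<-2\eta\}$ has mass at most $Cn^{C_*+3}e^{-\Lambda/2}$. This proves (A.12).

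*Step 4: a lower bound on $W(x)$.* The function $Q(\lambda)=\lambda\{W(\lambda)+2\eta\}/t$ is a monic quadratic, and $Q(x\pm\theta\rho)\ge0$ by (A.12). Put $Q_*=\max\{Q(x),\theta^2\rho^2\}$. Then $|Q'(x)|\le2Q_*/(\theta\rho)$, and so

$$
Q(\lambda)\le Q_*\Big(1+\frac{|\lambda-x|}{\theta\rho}\Big)^2. \tag{A.14}
$$

If $Q(x)\le\theta^2\rho^2$, this gives $Q(\lambda)\le(1+\theta^2)\{(\lambda-x)^2+\rho^2\}$. The left side of (A.11) is then at most $(1+\theta^2)tB/n\le(1+\theta)^2$, a contradiction. Thus $Q(x)>\theta^2\rho^2$.

The weighted average of $W$ over $J_0$ equals $\nu$. By (A.14),

$$
\nu\le4K^2\theta^{-2}(\Delta/\rho)^2\{W(x)+2\eta\}.
$$

Together with (A.9), this gives $\eta\le\{W(x)+2\eta\}/6$ when $A$ is large. Consequently

$$
W(x)\ge4\eta,\qquad W(x)\ge\frac{2tQ(x)}{3x}\ge cn\rho^2.
$$

If $q>\delta_0$, then (A.10) with $J=\{0\}$ and $\delta=-\delta_0$ gives $W(x)\le2\eta$, which is impossible. So $q\le\delta_0$. Outside a negligible set we therefore have

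$$
G:=b(x)-b_0+\frac{N-1}{z_0+q}=W(x)-\frac{\nu q}{z_0+q}\ge W(x)-\eta\ge cn\rho^2.
$$

*Step 5: the moment bound.* Condition as in Step 2, with $J=\{0\}$. The quantity $G$ does not depend on the angle. As a function of $q=R\sin^2a$, $\ln\psi$ is concave, with slope $-G/2$ at $0$.

Assume $G\ge cn\rho^2$. Define $a_1$ by $\psi(a_1)=\psi(0)/e$, and let $q_1=R\sin^2a_1\le2/G$. Concavity gives

$$
\psi\ge\psi(0)/e\ \text{ on }[0,a_1],\qquad \psi\le\psi(0)e^{1-q/q_1}\ \text{ everywhere}.
$$

Moreover $q/q_1\asymp(a/a_1)^2$. The product $qH$ is the mean modulus of a trigonometric polynomial of degree at most six. Lemma A.1 with $I=[0,a_1]$ gives

$$
\int q^2\psi H\,da\le Cq_1\,\psi(0)\int_0^{a_1}qH\,da\le\frac C{n\rho^2}\int q\,\psi H\,da.
$$

Multiply by $\ell$ and integrate over the remaining variables. Since $\int\ell q\,d\mu=nx$, we obtain $\int\ell q^2\,d\mu\le C/\rho^2+C\le C'/\rho^2$. ∎

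#### A.3.3. Proof of Theorem 4.1

Rescale so that $x_1=1$, and take $K\ge2M$ large. The eigenvalues below $1/K$ contribute at most $8M^3/K$ to $\kappa(x+i\rho)$. Those above $K$ contribute at most $4M/\ln(1+K)$. Choose $K$ so that these two bounds sum to at most $\varepsilon/4$. At most $2KMn$ eigenvalues lie in $[1/K,K]$.

Define the priors by applying a Haar rotation to the span of their eigenvectors and the eigenvector of $x_a$. The remaining coordinates are independent of this block and have the same law under $P_0$ and $P_1$. We may therefore ignore them.

Let $\delta=\varepsilon/(20K)$. Let $D_x$ be the data matrix of the block with the moving eigenvalue equal to $x$ and every variance reduced by $\delta$. We use the same underlying Gaussian variables for all $x$. Write $\sigma(D_x)$ for its ordered singular values. Under the prior, the observed block is distributed as

$$
O_1\operatorname{diag}(\sigma(D_x))\,O_2+\sqrt\delta\,E.
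$$

Here $O_1,O_2$ are Haar orthogonal, $E$ is a standard Gaussian matrix, and the four factors are independent. By joint convexity, each of the two divergences is at most

$$
\frac{\mathbb E|\sigma(D_{x_1})-\sigma(D_{x_0})|^2}{2\delta}\le\frac{x_1-x_0}{2\delta}\int_{x_0}^{x_1}\mathbb E\sum_k\frac{\ell_ku_{k,0}^4}{4(x-\delta)^2}\,dx.
$$

We used $\partial_x\sigma_k=\sigma_ku_{k,0}^2/\{2(x-\delta)\}$, where $(\ell_k,u_k)$ are the eigenpairs of $D_xD_x'$.

Reducing all variances by $\delta$ preserves their differences. The value of $\kappa$ for $D_x$, at $x-\delta+i\rho$, is thus at least $(1-\delta K)^2(1+3\varepsilon/4)\ge1+\varepsilon/2$. Proposition 4.1 completes the proof. ∎

#### A.3.4. Proof of Theorem 4.2

Let $r=\lambda_s/\lambda_{s+1}$. If $r\ge4$, the bound on $d(\lambda_{s+1})$ gives

$$
\kappa(\lambda_s/2)\le\frac{4M}{\ln r}+\frac{32M}{r^2}.
$$

Since $\kappa_s>1$, the ratio $r$ is bounded in terms of $M$.

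Take $\theta=\varepsilon/30$ and $\rho=\theta^2\gamma$, where $\gamma=\lambda_s-\lambda_{s+1}$. By (A.5), $|\lambda_j-y-i\rho|\le(1+3\theta)|\lambda_j-y^\circ|$ for every $y\in[\lambda_{s+1},\lambda_s]$. Hence $\kappa(y+i\rho)\ge1+\varepsilon/2$. Deleting the term $j=s$ costs at most $\lambda_s^2/(n\rho^2)\le\varepsilon/4$.

Theorem 4.1, with $x_0=\lambda_{s+1}$, $x_1=\lambda_s$ and the sequence $(\lambda_j)_{j\ne s}$, now gives $\mathrm{KL}(P_1\|P_0)\le C$. For the event $F$ that $s$ is reported, we have

$$
P_1(F)\ln\frac1{P_0(F)}\le\mathrm{KL}(P_1\|P_0)+\ln2,\qquad P_0(F)+P_1(F^c)\ge\frac12e^{-\mathrm{KL}(P_1\|P_0)}.
$$

The first inequality follows from data processing, and the second is the Bretagnolle–Huber inequality [18, Lemma 2.6]. Since $P_0(F)\le\alpha$ and $P_1(F)$ is an average over the prior, the theorem follows. ∎

### A.4. Technical proofs of Section 5

*Proof of Corollary 5.1.* We have $g_s=g+O(1/s)\sim as/n$. Write a point of the gap as $x=\lambda_s(1-y)$, with $0<y<g_s$, and fix a small $\theta>0$. For $0\le k\le\theta s$ and large $n$,

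$$
\frac{\lambda_{s-k}}{\lambda_{s-k}-x}=\frac{1+O(\theta)}{y+\beta k/s},\qquad \frac{\lambda_{s+1+k}}{x-\lambda_{s+1+k}}=\frac{1+O(\theta)}{g_s-y+\beta k/s}.
$$

The other indices contribute $O(s/(\theta n))=o(1)$ to $\kappa(x)$. Comparing sums with integrals gives

$$
\kappa(x)\ge\{1-O(\theta)\}\frac s{\beta n}\Big(\frac1y+\frac1{g_s-y}\Big)-o(1).
$$

At $y=g_s/2$ the matching upper bound holds, because $ng_s^2\to\infty$. Letting $\theta\to0$ gives $\kappa_s\to4/(\beta a)$.

Finally, $d(\lambda_{s+1})=O(s)$, $\lambda_s\ge n^{-\beta}$ and $g_s\ge L^{14}/\sqrt n$ for large $n$. Theorems 3.1 and 4.2 therefore apply. ∎
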